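\documentclass[11pt,headings=small]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem*{rem}{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bsA}{\boldsymbol{A}}
\newcommand{\bsa}{\boldsymbol{a}}
\newcommand{\bsj}{\boldsymbol{j}}
\newcommand{\bsm}{\boldsymbol{m}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bsz}{\boldsymbol{z}}
\newcommand{\bszero}{\boldsymbol{0}}
\newcommand{\dint}{\,\mathrm{d}}

\begin{document}

\title{An elementary proof of the optimal $L_p$-discrepancy bound for second order digital sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
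\maketitle

\begin{abstract}
In 2016 Dick, Hinrichs, Markhasin and Pillichshammer showed that order $2$ digital $(t,d)$-sequences over $\F_2$ have $L_p$-discrepancy $O(2^t(\log N)^{d/2}/N)$ for every finite $p$. For $p>1$ this matches the lower bound of Proinov. We give a short proof which starts from the definition of these sequences and needs no Walsh series, dual nets or Littlewood--Paley theory. Its main step is to write each Haar coefficient of the discrepancy function as a geometrically weighted sum of remainders of bounded remainder sets. The proof also replaces the factor $2^t$ by $2^{t/2}$, which is best possible.
\end{abstract}

\centerline{\begin{minipage}{130mm}
\emph{Keywords:} $L_p$-discrepancy, higher order digital sequences, Haar functions\\
\emph{MSC 2020:} 11K06, 11K38
\end{minipage}}

\section{Introduction}

Let $\cS_d=(\bsx_k)_{k\ge0}$ be a sequence in $[0,1)^d$ and let $N\in\N=\{1,2,\ldots\}$. The \emph{remainder} of a Borel set $B\subseteq[0,1)^d$ is
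\[
R_N(B)=\#\{0\le k<N:\ \bsx_k\in B\}-N\lambda_d(B),
\]
where $\lambda_d$ is the Lebesgue measure. Thus $R_N$ is a finite signed measure. Its values on the boxes $[\bszero,\bsx)=[0,x_1)\times\cdots\times[0,x_d)$ give the (unnormalized) discrepancy function and the $L_p$-discrepancy,
\[
\Delta_N(\bsx)=R_N([\bszero,\bsx)),\qquad L_{p,N}(\cS_d)=\frac1N\,\|\Delta_N\|_p .
\]
Here $\|\cdot\|_p$ is the norm of $L_p([0,1)^d)$. We write $U\ll_{a,b}V$ if $U\le CV$ with a constant $C$ that depends only on $a$ and $b$.

For $1<p<\infty$ the smallest possible $L_p$-discrepancy of $N$ points has order $(\log N)^{(d-1)/2}/N$. The lower bound is due to Roth \cite{R54} and Schmidt \cite{S77}, and the upper bound to Davenport \cite{D56}, Roth \cite{R80} and Chen \cite{C80}. Explicit optimal point sets in all dimensions were first found by Chen and Skriganov \cite{CS02} for $p=2$ and by Skriganov \cite{S06} for general $p$. Later Dick \cite{D14} and Markhasin \cite{M15} showed that order $2$ digital nets are optimal as well.

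An infinite sequence has to serve all $N$ at once, and this costs a factor $(\log N)^{1/2}$. Proinov \cite{P86} proved that for $p>1$ there is a $c_{p,d}>0$ such that every sequence satisfies
\begin{equation}\label{eq:lower}
L_{p,N}(\cS_d)\ge c_{p,d}\,\frac{(\log N)^{d/2}}{N}\qquad\text{for infinitely many }N.
\end{equation}
Dick and Pillichshammer \cite{DP14} attained this order for $p=2$ with digital sequences of order $5$. The general case was settled by Dick, Hinrichs, Markhasin and Pillichshammer with digital sequences of order $2$.

\begin{thm}[\cite{DHMP}]\label{thm:main}
In every dimension $d$ one can explicitly construct a sequence $\cS_d$ in $[0,1)^d$ such that
\[
L_{p,N}(\cS_d)\ll_{p,d}\frac{(\log N)^{d/2}}{N}\qquad\text{whenever $N\ge2$ and $1\le p<\infty$.}
\]
\end{thm}

The purpose of this paper is to give a simpler proof. As in \cite{DHMP}, the bound is obtained for a whole class of sequences. The precise statement is Theorem~\ref{thm:main2}.

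The proof in \cite{DHMP} splits the first $N$ points into shifted digital nets along the binary expansion of $N$. To these it applies an extension of Markhasin's bound \cite[Lemma~5.9]{M15} for Haar coefficients, which rests on Walsh expansions and on counting elements of the dual net. The contributions of several ranges of levels are then added up in a Littlewood--Paley type inequality. The same scheme of estimates is used for other norms in \cite{DHMPb}, and in the recent work of Kritzer, Nagel and Pillichshammer \cite{KNP}. Levin \cite{L18} found a different route to the optimal order, through Halton sequences, which depends on estimates for linear forms in $p$-adic logarithms.

We keep the Haar functions from \cite{DHMP,M15}, but estimate the coefficients directly. By the definition of an order $2$ sequence, a set described by finitely many binary digits has a remainder which is bounded in $N$ (Lemma~\ref{lem:rem}). The integral of a Haar function is a geometrically weighted sum of characteristic functions of such sets (Lemma~\ref{lem:hat}). Summing a geometric series then gives one estimate for all Haar coefficients and all $N$ (Lemma~\ref{lem:coeff}). There is no decomposition of $N$, and the coefficients need no separate treatment for large, small or empty intervals. An elementary two-point inequality takes the place of Littlewood--Paley theory. All of these steps are proved below, and so is the existence of the sequences.

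\section{Digital sequences}

\subsection{The digital construction scheme}

We identify $\F_2$ with $\{0,1\}$ and put $\N_0=\N\cup\{0\}$. For $z\in[0,1)$ and $l\in\N$ let $\xi_l(z)=\lfloor2^lz\rfloor\bmod2$ be the $l$-th binary digit of $z$, so that $z=\sum_{l\ge1}\xi_l(z)2^{-l}$.

The following scheme is due to Niederreiter \cite{N87}. Let $C_i=(c_{i,l,r})_{l,r\in\N}$, $i=1,\ldots,d$, be matrices over $\F_2$ with only finitely many nonzero entries in each column. For $k\in\N_0$ with binary expansion $k=k_0+2k_1+4k_2+\cdots$ define $\bsx_k=(x_{1,k},\ldots,x_{d,k})\in[0,1)^d$ by
\[
\xi_l(x_{i,k})=\sum_{r\ge1}c_{i,l,r}\,k_{r-1}\quad\text{in }\F_2 .
\]
Then $(\bsx_k)_{k\ge0}$ is the \emph{digital sequence with generating matrices} $C_1,\ldots,C_d$.

\subsection{Second order sequences}

The \emph{weight} $w(A)$ of a finite set $A\subset\N$ is the sum of its two largest elements, with $w(\{l\})=l$ and $w(\emptyset)=0$. A tuple $\bsA=(A_1,\ldots,A_d)$ of such sets has weight $w(\bsA)=w(A_1)+\cdots+w(A_d)$. We call $\xi_l(z_i)$, for $1\le i\le d$ and $l\in A_i$, the \emph{$\bsA$-digits} of a point $\bsz\in[0,1)^d$.

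\begin{df}[Dick \cite{D07,D08}]\label{def:order2}
Let $t\in\N_0$. A digital sequence is an \emph{order $2$ digital $(t,d)$-sequence over $\F_2$} if, for every integer $n>t/2$ and every $\bsA$ with $w(\bsA)\le2n-t$, the vectors
\[
(c_{i,l,1},\ldots,c_{i,l,n}),\qquad 1\le i\le d,\ l\in A_i,
\]
are linearly independent over $\F_2$.
\end{df}

This is the notion from \cite[Definitions~2.1 and 2.2]{DHMP} with $\alpha=2$, since $w(\bsA)\le 2n-t$ already forces $l\le2n$. Linear independence means that the linear map which sends $(k_0,\ldots,k_{n-1})$ to the $\bsA$-digits of $\bsx_k$, for $0\le k<2^n$, is onto.

The next lemma is the only property of these sequences that we use. It combines their geometric interpretation (see Dick and Baldeaux \cite{DB09}) with the block argument familiar from the van der Corput sequence.

\begin{lem}\label{lem:rem}
Let $\cS_d$ be an order $2$ digital $(t,d)$-sequence over $\F_2$ and let $w(\bsA)\ge1$. If membership of a point in $B\subseteq[0,1)^d$ depends only on its $\bsA$-digits, then
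\[
|R_N(B)|\le2^{(t+1+w(\bsA))/2}\,\lambda_d(B)\qquad\text{for all }N\in\N.
\]
\end{lem}

\begin{proof}
Put $n=\lceil(t+w(\bsA))/2\rceil$ and cut $\N_0$ into the blocks $\{u2^n,\ldots,(u+1)2^n-1\}$, $u\in\N_0$. Within a block $k_n,k_{n+1},\ldots$ are fixed. Hence the $\bsA$-digits of $\bsx_k$ are an affine function of $(k_0,\ldots,k_{n-1})\in\F_2^n$, and this function is onto by Definition~\ref{def:order2}. So all patterns of $\bsA$-digits occur equally often in the block. These patterns also divide $[0,1)^d$ into sets of equal volume. Therefore each block puts exactly $2^n\lambda_d(B)$ points into $B$.

It follows that complete blocks contribute nothing to $R_N(B)$. A last, incomplete block contributes the difference of two numbers in $[0,2^n\lambda_d(B)]$. Since $n\le(t+1+w(\bsA))/2$, the lemma follows.
\end{proof}

\subsection{An explicit construction}

For completeness we verify one known example. It is obtained by applying Dick's digit interlacing \cite{D07,D08} to a polynomial Halton sequence in the sense of Tezuka \cite{T93}.

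Choose distinct irreducible polynomials $q_1,\ldots,q_{2d}\in\F_2[X]$ and let $e_s=\deg q_s$. For fixed $s$, the family $X^vq_s^u$ with $u\in\N_0$ and $0\le v<e_s$ contains exactly one polynomial of each degree, so it is a basis of $\F_2[X]$. Order it by degree, and let $y_{s,1}(k),y_{s,2}(k),\ldots$ be the coordinates of $k(X)=k_0+k_1X+k_2X^2+\cdots$ in this basis. Put
\begin{equation}\label{eq:constr}
x_{i,k}=\sum_{m\ge1}\left(\frac{y_{2i-1,m}(k)}{2^{2m-1}}+\frac{y_{2i,m}(k)}{2^{2m}}\right)\qquad\text{for }i=1,\ldots,d.
\end{equation}
The digits of $x_{i,k}$ depend linearly on those of $k$, and only finitely many are nonzero. Hence \eqref{eq:constr} is a digital sequence.

\begin{prp}\label{prp:constr}
The sequence \eqref{eq:constr} is an order $2$ digital $(t,d)$-sequence over $\F_2$ with $t=d+2\sum_{s=1}^{2d}(e_s-1)$.
\end{prp}

\begin{proof}
Let $w(\bsA)\le2n-t$. Let $m_s$ be the largest $m$ for which $y_{s,m}$ is one of the $\bsA$-digits, with $m_s=0$ if there is none. Then $(2m_{2i-1}-1)+2m_{2i}\le w(A_i)$ for each $i$. With $u_s=\lceil m_s/e_s\rceil$ we get
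\[
\sum_{s=1}^{2d}u_se_s\le\sum_{s=1}^{2d}(m_s+e_s-1)\le\frac{w(\bsA)+d}{2}+\frac{t-d}{2}\le n.
\]
By the Chinese remainder theorem, the residues of $k(X)$ modulo $q_1^{u_1},\ldots,q_{2d}^{u_{2d}}$ can be prescribed arbitrarily with $k<2^n$. This amounts to prescribing $y_{s,m}(k)$ for all $s$ and all $m\le u_se_s$. In particular, the $\bsA$-digits of $\bsx_k$ can be prescribed arbitrarily.
\end{proof}

Theorem~\ref{thm:main} follows from Proposition~\ref{prp:constr} and the next result.

\begin{thm}\label{thm:main2}
Every order $2$ digital $(t,d)$-sequence $\cS_d$ over $\F_2$ satisfies
\[
L_{p,N}(\cS_d)\ll_d2^{t/2}\,\frac{(p\log N)^{d/2}}{N}\qquad\text{whenever $N\ge2$ and $1\le p<\infty$.}
\]
\end{thm}

This contains \cite[Theorem~2.2]{DHMP}. There the factor is $2^t$, the dependence on $p$ is not specified, and it is assumed in addition that $c_{i,l,r}=0$ for $l>2r$.

\section{Haar functions}

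Let $\N_{-1}=\N_0\cup\{-1\}$, and write $\chi_B$ for the characteristic function of a set $B$. For $j\in\N_0$ and $m\in\D_j=\{0,\ldots,2^j-1\}$ put
\[
I_{j,m}=[m2^{-j},(m+1)2^{-j}),\qquad h_{j,m}(x)=(-1)^{\xi_{j+1}(x)}\chi_{I_{j,m}}(x).
\]
On level $-1$ put $\D_{-1}=\{0\}$, $I_{-1,0}=[0,1)$ and $h_{-1,0}=1$. For $\bsj\in\N_{-1}^d$ and $\bsm\in\D_{\bsj}=\prod_i\D_{j_i}$ let $I_{\bsj,\bsm}=\prod_iI_{j_i,m_i}$ and $h_{\bsj,\bsm}(\bsx)=\prod_ih_{j_i,m_i}(x_i)$. The part of a real function $f\in L_2([0,1)^d)$ on level $\bsj$ is
\begin{equation}\label{eq:level}
f_{\bsj}=\sum_{\bsm\in\D_{\bsj}}\frac{\langle f,h_{\bsj,\bsm}\rangle}{\lambda_d(I_{\bsj,\bsm})}\,h_{\bsj,\bsm},
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the inner product of $L_2$. The terms of this sum live on disjoint boxes.

The $2^{nd}$ Haar functions with $\bsj\in\{-1,\ldots,n-1\}^d$ are orthogonal and are constant on each of the $2^{nd}$ dyadic cubes of side length $2^{-n}$. Hence they span all step functions on these cubes, and the orthogonal projection
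\[
E_nf=\sum_{\bsj\in\{-1,\ldots,n-1\}^d}f_{\bsj}
\]
replaces $f$ on each cube by its mean value.

The following estimate is a dyadic case of a known martingale inequality (see Rio \cite{R09}), applied once in each coordinate. We include the standard argument, which uses Bonami's two-point inequality \cite{B70}.

\begin{prp}\label{prp:norm}
For every even integer $p\ge2$ we have
\[
\|E_nf\|_p^2\le(p-1)^d\sum_{\bsj\in\{-1,\ldots,n-1\}^d}\|f_{\bsj}\|_p^2 .
\]
\end{prp}

\begin{proof}
Since $\binom{p}{2r}=\binom{p/2}{r}\prod_{s=1}^r\frac{p-2s+1}{2s-1}\le\binom{p/2}{r}(p-1)^r$ for $0\le r\le p/2$, the binomial theorem gives
\[
\tfrac12\bigl((u+v)^p+(u-v)^p\bigr)\le\bigl(u^2+(p-1)v^2\bigr)^{p/2}\qquad\text{for all real }u,v.
\]
Suppose that $U$ and $V$ are functions with $\|U+V\|_p=\|U-V\|_p$. Integrating the last inequality and using the triangle inequality in $L_{p/2}$, we obtain
\begin{equation}\label{eq:two}
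\|U+V\|_p^2\le\|U^2+(p-1)V^2\|_{p/2}\le\|U\|_p^2+(p-1)\|V\|_p^2 .
\end{equation}

Write $E_nf=g_{-1}+\cdots+g_{n-1}$, where $g_j$ collects the terms $f_{\bsj}$ with $j_1=j$. For $j\ge0$, flipping the digit $\xi_{j+1}(x_1)$ preserves $\lambda_d$, leaves $U=g_{-1}+\cdots+g_{j-1}$ unchanged and reverses the sign of $V=g_j$. So \eqref{eq:two} applies for $j=0,\ldots,n-1$ and yields $\|E_nf\|_p^2\le(p-1)\sum_j\|g_j\|_p^2$. Now split each $g_j$ in the same way according to $j_2$, and continue up to $j_d$. Each coordinate contributes one factor $p-1$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main2}}

It is well known that Haar coefficients of the discrepancy function are integration errors of products of hat functions; see, for example, \cite[Lemma~5.2]{HMOU}. We read off the value of a hat function from the binary digits of its argument. This plays the role which Walsh expansions, going back to Fine \cite{F49}, have in \cite{M15}.

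We use the convention $\xi_0(z)=1$. For $j\in\N_{-1}$, $m\in\D_j$ and $a\in\N$ let
\[
B_{j,m,a}=\{z\in I_{j,m}:\ \xi_{j+1+a}(z)\ne\xi_{j+1}(z)\}.
\]
This set has half the measure of $I_{j,m}$. Membership in it depends only on the digits in the positions $\{1,\ldots,j+1\}\cup\{j+1+a\}$, a set of weight $2(j+1)+a$. Both statements include the case $j=-1$, where the set of positions is $\{a\}$.

\begin{lem}\label{lem:hat}
For all $z\in[0,1)$ we have
\[
\int_z^1h_{j,m}(x)\dint x=\pm\sum_{a=1}^\infty2^{-(j+1+a)}\chi_{B_{j,m,a}}(z),
\]
with the plus sign for $j=-1$ and the minus sign for $j\ge0$.
\end{lem}

\begin{proof}
For $j=-1$ this is the identity $1-z=\sum_{a\ge1}(1-\xi_a(z))2^{-a}$. Let $j\ge0$. Both sides vanish for $z\notin I_{j,m}$. For $z\in I_{j,m}$ the integral is minus the distance from $z$ to the nearer endpoint of $I_{j,m}$. This distance equals $\sum_{l>j+1}\xi_l(z)2^{-l}$ if $\xi_{j+1}(z)=0$, and it equals $\sum_{l>j+1}(1-\xi_l(z))2^{-l}$ if $\xi_{j+1}(z)=1$.
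\end{proof}

The next lemma replaces all the coefficient estimates of \cite[Sections~3 and 4]{DHMP}, in which a bound of this shape is implicit.

\begin{lem}\label{lem:coeff}
Let $\cS_d$ be an order $2$ digital $(t,d)$-sequence over $\F_2$ and let $\gamma=(1+\sqrt2)/2$. For all $N\in\N$, $\bsj\in\N_{-1}^d$ and $\bsm\in\D_{\bsj}$ we have
\[
|\langle\Delta_N,h_{\bsj,\bsm}\rangle|\le2^{(t+1)/2}\gamma^d\,\lambda_d(I_{\bsj,\bsm}).
\]
\end{lem}

\begin{proof}
For $\bsa\in\N^d$ let $B_{\bsa}=\prod_{i=1}^dB_{j_i,m_i,a_i}$. We have $\Delta_N(\bsx)=\int\chi_{[\bszero,\bsx)}(\bsz)\dint R_N(\bsz)$. Fubini's theorem and the uniformly convergent series of Lemma~\ref{lem:hat} give
\[
\langle\Delta_N,h_{\bsj,\bsm}\rangle
=\int\prod_{i=1}^d\left(\int_{z_i}^1h_{j_i,m_i}(x)\dint x\right)\dint R_N(\bsz)
=\pm\sum_{\bsa\in\N^d}R_N(B_{\bsa})\prod_{i=1}^d2^{-(j_i+1+a_i)} .
\]
The set $B_{\bsa}$ has volume $2^{-d}\lambda_d(I_{\bsj,\bsm})$, and Lemma~\ref{lem:rem} applies to it with $w(\bsA)=\sum_i(2(j_i+1)+a_i)$. Thus
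\[
|R_N(B_{\bsa})|\le2^{(t+1)/2}\,2^{-d}\lambda_d(I_{\bsj,\bsm})\prod_{i=1}^d2^{j_i+1+a_i/2}.
\]
When we insert this bound, the factors $2^{j_i+1}$ cancel. What remains in each coordinate is $\frac12\sum_{a\ge1}2^{-a/2}=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
The $L_p$-norm is nondecreasing in $p$, and $[p,2p]$ contains an even integer. So we may assume that $p$ is even. Let $n=\lceil\log_2N\rceil\ge1$. We estimate $E_n\Delta_N$ and $\Delta_N-E_n\Delta_N$.

By \eqref{eq:level} and Lemma~\ref{lem:coeff} we have $|(\Delta_N)_{\bsj}|\le2^{(t+1)/2}\gamma^d$ pointwise for every $\bsj$. Since $E_n\Delta_N$ consists of $(n+1)^d$ levels, Proposition~\ref{prp:norm} gives
\begin{equation}\label{eq:mainpart}
\|E_n\Delta_N\|_p\le2^{(t+1)/2}\gamma^d\bigl((p-1)(n+1)\bigr)^{d/2}.
\end{equation}

Now let $\bsx$ and $\bsy$ lie in the same dyadic cube of side length $2^{-n}$, and suppose first that they differ only in one coordinate, say $x_i<y_i$. Then $\Delta_N(\bsy)-\Delta_N(\bsx)=R_N(T)$, where $T=[\bszero,\bsy)\setminus[\bszero,\bsx)$ is contained in a slab $B=\{\bsz:z_i\in I_{n,m}\}$. The slab has volume $2^{-n}\le1/N$, and Lemma~\ref{lem:rem} applies to it with $w(\bsA)=w(\{1,\ldots,n\})=2n-1$. Hence it contains at most $1+2^{t/2}$ of the first $N$ points. As also $N\lambda_d(T)\le1$, we get $|R_N(T)|\le1+2^{t/2}$. Changing one coordinate at a time, we see that any two values of $\Delta_N$ on the cube differ by at most $d(1+2^{t/2})$. Since $E_n\Delta_N$ is the mean value over the cube,
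\begin{equation}\label{eq:rest}
\|\Delta_N-E_n\Delta_N\|_\infty\le d\,(1+2^{t/2}).
\end{equation}

Adding \eqref{eq:mainpart} and \eqref{eq:rest} we arrive at
\[
N\,L_{p,N}(\cS_d)\le2^{(t+1)/2}\gamma^d\bigl((p-1)(n+1)\bigr)^{d/2}+d\,(1+2^{t/2})\ll_d2^{t/2}(p\log N)^{d/2}.\qedhere
\]
\end{proof}

\begin{rem}
For $p>1$ the factor $2^{t/2}$ cannot be replaced by one of smaller order. Fix an order $2$ digital $(t_0,d)$-sequence $\cS_d$ and put $s$ zero columns in front of each generating matrix. This gives an order $2$ digital $(t_0+2s,d)$-sequence $\cS_d'$, in which every term of $\cS_d$ is repeated $2^s$ times. By \eqref{eq:lower}, there are infinitely many $N\ge2^s$ such that $M=2^sN$ satisfies
\[
L_{p,M}(\cS_d')=L_{p,N}(\cS_d)\ge2^{-d/2}c_{p,d}\,2^s\,\frac{(\log M)^{d/2}}{M}.
\]
\end{rem}

\begin{thebibliography}{99}\small

\bibitem{B70} A. Bonami, \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. Ann. Inst. Fourier 20 (1970), 335--402.

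\bibitem{C80} W. W. L. Chen, On irregularities of distribution. Mathematika 27 (1980), 153--170.

\bibitem{CS02} W. W. L. Chen and M. M. Skriganov, Explicit constructions in the classical mean squares problem in irregularities of point distribution. J. Reine Angew. Math. 545 (2002), 67--95.

\bibitem{D56} H. Davenport, Note on irregularities of distribution. Mathematika 3 (1956), 131--135.

\bibitem{D07} J. Dick, Explicit constructions of quasi-Monte Carlo rules for the numerical integration of high-dimensional periodic functions. SIAM J. Numer. Anal. 45 (2007), 2141--2176.

\bibitem{D08} J. Dick, Walsh spaces containing smooth functions and quasi-Monte Carlo rules of arbitrary high order. SIAM J. Numer. Anal. 46 (2008), 1519--1553.

\bibitem{D14} J. Dick, Discrepancy bounds for infinite-dimensional order two digital sequences over $\F_2$. J. Number Theory 136 (2014), 204--232.

\bibitem{DB09} J. Dick and J. Baldeaux, Equidistribution properties of generalized nets and sequences. In: Monte Carlo and Quasi-Monte Carlo Methods 2008, Springer, 2009, 305--322.

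\bibitem{DHMP} J. Dick, A. Hinrichs, L. Markhasin and F. Pillichshammer, Optimal $L_p$-discrepancy bounds for second order digital sequences. Israel J. Math. 221 (2017), 489--510. Numbering as in arXiv:1601.07281.

\bibitem{DHMPb} J. Dick, A. Hinrichs, L. Markhasin and F. Pillichshammer, Discrepancy of second order digital sequences in function spaces with dominating mixed smoothness. Mathematika 63 (2017), 863--894.

\bibitem{DP14} J. Dick and F. Pillichshammer, Optimal $\mathcal{L}_2$ discrepancy bounds for higher order digital sequences over the finite field $\F_2$. Acta Arith. 162 (2014), 65--99.

\bibitem{F49} N. J. Fine, On the Walsh functions. Trans. Amer. Math. Soc. 65 (1949), 372--414.

\bibitem{HMOU} A. Hinrichs, L. Markhasin, J. Oettershagen and T. Ullrich, Optimal quasi-Monte Carlo rules on order 2 digital nets for the numerical integration of multivariate periodic functions. Numer. Math. 134 (2016), 163--196.

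\bibitem{KNP} P. Kritzer, N. Nagel and F. Pillichshammer, Infinite sequences with optimal diaphony, periodic $L_2$-discrepancy, and beyond. arXiv:2606.05482, 2026.

\bibitem{L18} M. B. Levin, On the upper bound of the $L_p$ discrepancy of Halton's sequence and the Central Limit Theorem for Hammersley's net. arXiv:1806.11498, 2018.

\bibitem{M15} L. Markhasin, $L_p$- and $S_{p,q}^rB$-discrepancy of (order $2$) digital nets. Acta Arith. 168 (2015), 139--159.

\bibitem{N87} H. Niederreiter, Point sets and sequences with small discrepancy. Monatsh. Math. 104 (1987), 273--337.

\bibitem{P86} P. D. Proinov, On irregularities of distribution. C. R. Acad. Bulgare Sci. 39 (1986), 31--34.

\bibitem{R09} E. Rio, Moment inequalities for sums of dependent random variables under projective conditions. J. Theoret. Probab. 22 (2009), 146--163.

\bibitem{R54} K. F. Roth, On irregularities of distribution. Mathematika 1 (1954), 73--79.

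\bibitem{R80} K. F. Roth, On irregularities of distribution. IV. Acta Arith. 37 (1980), 67--75.

\bibitem{S77} W. M. Schmidt, Irregularities of distribution. X. In: Number Theory and Algebra, Academic Press, 1977, 311--329.

\bibitem{S06} M. M. Skriganov, Harmonic analysis on totally disconnected groups and irregularities of point distributions. J. Reine Angew. Math. 600 (2006), 25--49.

\bibitem{T93} S. Tezuka, Polynomial arithmetic analogue of Halton sequences. ACM Trans. Model. Comput. Simul. 3 (1993), 99--107.

\end{thebibliography}

\end{document}
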